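\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\sgn}{{\rm sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{Tilting summands of Lie powers of the natural module for $\GL(n,K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the natural module for $\GL(n,K)$, where $K$ is an infinite field of prime characteristic $p$. We determine, for all $p$, $n$ and $r$, which indecomposable summands of the $r$th tensor power of $E$ are isomorphic to summands of the $r$th Lie power. This completes the modular version of Klyachko's theorem begun by Bryant and Johnson and continued, for $n=2$, by Erdmann and Johnson. The answer is independent of $n$ apart from two families with $n=2$, one of which exists only in characteristic $3$. We also show that these summands fill all but an exponentially small proportion of the Lie power, uniformly in $p$ and $n$. This proves two conjectures of Bryant, Lim and Tan.
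\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an infinite field of prime characteristic $p$ and let $E$ be the natural module for $G=\GL(n,K)$. A $p$-regular partition $\lambda$ of $r$ labels a simple $KS_r$-module $D^\lambda$. If it has at most $n$ parts, it also labels an indecomposable tilting module $T(\lambda)$ for $G$, and summing over these partitions we have
\begin{equation}\label{tensor}
E^{\otimes r}\cong\bigoplus(\dim D^\lambda)\,T(\lambda).
\end{equation}
The Lie power $L^r(E)$ is the submodule of $E^{\otimes r}$ spanned by the Lie products of length $r$. Write $U\mid V$ if $V$ has a direct summand isomorphic to $U$. This paper determines when $T(\lambda)\mid L^r(E)$.

In characteristic zero the answer is a theorem of Klyachko~\cite{K}: for $r\geq3$, the only summands of $E^{\otimes r}$ missing from $L^r(E)$ are those labelled by $(r)$, $(1^r)$, $(2,2)$ and $(2,2,2)$. In characteristic $p$ with $p\nmid r$, Donkin and Erdmann~\cite{DE} showed that $T(\lambda)$ occurs in $L^r(E)$ with multiplicity
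\begin{equation}\label{DEformula}
\frac1r\sum_{d\mid r}\mu(d)\beta^\lambda(\sigma^{r/d}),
\end{equation}
where $\sigma$ is an $r$-cycle, $\beta^\lambda$ is the Brauer character of $D^\lambda$ and $\mu$ is the M\"obius function.

Bryant and Johnson~\cite{BJ} proved that nearly every $T(\lambda)$ occurs, provided that $r$ is not of the form $p^m$ or $2p^m$. Erdmann and Johnson~\cite{EJ} studied these remaining degrees for $n=2$. They settled the case $p=2$, $r>6$, and the case $p>3$, $r=p^m$, and in each of the other degrees $r>p$ with $p$ odd they left between one and three partitions undecided. For $n=2$ they also proved that $T(r-1,1)\mid L^r(E)$ if and only if $r=p$ or $r$ is not a power of $p$~\cite[Theorem B]{EJ}.

We give the answer with no restriction on $p$, $n$ or $r$. For $p$ odd, write $r=a(p-1)+j$ with $0\leq j\leq p-2$ and put
$$\kappa(r)=((a+1)^j,a^{p-1-j}).$$
This partition labels the sign module. Call a $p$-regular partition $\lambda$ of $r\geq3$ \emph{exceptional} in the following cases.
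\begin{itemize}
\item[(E1)] $\lambda=(r)$.
\item[(E2)] $p$ is odd and $\lambda=\kappa(r)$.
\item[(E3)] $r=p^m$ and $\lambda=(r-1,1)$.
\item[(E4)] $p$ is odd, $r=2p^m$ and $\lambda=(\kappa(r-1),1)$.
\item[(E5)] $p\geq5$ and $\lambda$ is $(2,2)$ or $(2,2,2)$; or $p=2$ and $\lambda=(4,2)$.
\end{itemize}

\begin{thmA}
Let $K$ be an infinite field of prime characteristic $p$ and let $E$ be the natural $\GL(n,K)$-module. Let $r\geq3$ and let $\lambda$ be a $p$-regular partition of $r$ with at most $n$ parts. Then $T(\lambda)\mid L^r(E)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $\lambda$ is not exceptional.
\item[(ii)] $n=2$, $r=p$ and $\lambda=(p-1,1)$.
\item[(iii)] $n=2$, $p=3$, $r\equiv3\pmod 6$, $r\geq15$ and $\lambda=(\frac{r+1}2,\frac{r-1}2)$.
\end{itemize}
\end{thmA}

The degrees $r\leq 2$ are trivial, since $L^1(E)=T(1)$ and $L^2(E)=T(1,1)$. The cases left open in~\cite[Theorem C]{EJ} come out as follows. For $p=3$ and $r=3^m$, the partition $(\frac{r+1}2,\frac{r-1}2)$ occurs unless $m=2$. For $r=2p^m$ with $p$ odd, all the undecided partitions occur, except that $(p^m,p^m)$ never occurs when $p=3$.

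The first step, taken in Section 3, concerns the Lie module $\Lie(r)=KS_r\omega_r$, where $\omega_r$ is the Dynkin--Specht--Wever element.

\begin{thmB}
Let $r\geq3$ and let $\lambda$ be a $p$-regular partition of $r$. The projective cover of $D^\lambda$ is a summand of $\Lie(r)$ if and only if $\lambda$ is not exceptional.
\end{thmB}

This gives Theorem A when $n\geq r$ or $p\nmid r$. In the degrees treated in~\cite{BJ}, the occurrence of the non-exceptional summands is due to Bryant and Johnson; our proof covers all degrees together. When $n<r$ and $p\mid r$, a summand of $L^r(E)$ need not split off from $E^{\otimes r}$, so the exceptional partitions have to be examined again. We do this in Sections 4 and 5.

We do not determine the individual multiplicities, but we show in Section 6 that the summands in Theorem A make up almost the whole Lie power. Let $\Lie^{\max}(r)$ be a maximal projective submodule of $\Lie(r)$, as in the work of Selick and Wu~\cite{SW}.

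\begin{thmC}
There are absolute constants $C>0$ and $0<\theta<1$ with the following property. Let $V$ be a finite-dimensional module for a group over a field of prime characteristic, with $\dim V\geq2$. For every $r$, the module $L^r(V)$ contains a direct summand $L^r_{\max}(V)$ of $V^{\otimes r}$ with
$$\dim L^r_{\max}(V)\geq(1-C\theta^r)\dim L^r(V).$$
Moreover, $\dim\Lie^{\max}(r)\geq(1-C\theta^r)\dim\Lie(r)$.
\end{thmC}

Bryant, Lim and Tan~\cite[Theorems 1.1 and 1.2]{BLT} proved that the corresponding proportions tend to $1$ as $r$ runs through the integers that are not powers of $p$. They conjectured that in both results this restriction can be dropped (see also~\cite[Section 1]{BDEM}). Theorem C proves both conjectures.

\section{Polynomial representations of $\GL(n,K)$}

{\bf 2.1 } \ The group $S_r$ acts on the right of $E^{\otimes r}$ by place permutations, and each $D^\lambda$ is a right module. For each $p$-regular $\lambda$ fix a primitive idempotent $\epsilon_\lambda\in KS_r$ with $D^\lambda\epsilon_\lambda\neq0$. The Lie algebra $\mathfrak{gl}(E)$ acts on every polynomial module, compatibly with $G$-homomorphisms, and it acts on the tensor algebra by derivations. We use the following standard facts (see~\cite{D,E,G,J}).
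\begin{itemize}
\item[(2.1a)] The algebra $KS_r$ maps onto ${\rm End}_G(E^{\otimes r})$. The module $E^{\otimes r}\epsilon_\lambda$ is isomorphic to $T(\lambda)$ if $\lambda$ has at most $n$ parts, and is zero otherwise.
\item[(2.1b)] If $n\geq r$ then this map is an isomorphism, and $E^{\otimes r}$ is projective and injective among polynomial modules of degree $r$.
\item[(2.1c)] For $n'\leq n$, truncation to $\GL(n',K)$ is exact and commutes with tensor products and Lie powers. It sends $T(\lambda)$ to $T(\lambda)$ if $\lambda$ has at most $n'$ parts, and to zero otherwise.
\item[(2.1d)] A highest weight vector of $T(\lambda)$ generates a copy of the Weyl module $\Delta(\lambda)$. If $\lambda$ is a $p$-core then $T(\lambda)=\Delta(\lambda)$ is simple and is alone in its block.
\item[(2.1e)] Let $p$ be odd. The Mullineux rule~\cite{FK} gives $D^{\kappa(r)}\cong\sgn$ and, for $r>p$ divisible by $p$,
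$$D^{(\kappa(r-1),1)}\cong D^{(r-1,1)}\otimes\sgn.$$
The partition $(\kappa(r-1),1)$ then has $p$ parts.
\end{itemize}

Let $M$ be the natural permutation module for $S_r$, with basis $m_1,\ldots,m_r$. Let $M_0$ be the span of the $m_i-m_j$, and put $\mathbf s=\sum m_i$. If $p\mid r$ and $r\geq3$, then $D^{(r-1,1)}\cong M_0/K\mathbf s$.

\medskip
{\bf 2.2 } \ We regard the free Lie algebra $L(E)=\bigoplus L^r(E)$ as a subspace of the tensor algebra, and we write Lie products left-normed. Let $c_k$ be the $k$-cycle that moves the $k$th tensor factor to the front, and put
$$\omega_r=(1-c_2)(1-c_3)\cdots(1-c_r).$$
Then $(v_1\otimes\cdots\otimes v_r)\omega_r=[v_1,\ldots,v_r]$, so $L^r(E)=E^{\otimes r}\omega_r$. See~\cite{R} for the following facts.
\begin{itemize}
\item[(2.2a)] For $h\in\mathfrak{gl}(E)$ and $u\in L^r(E)$ we have
$$\big((h\otimes1\otimes\cdots\otimes1)u\big)\omega_r=hu.$$
(A multilinear Lie element is recovered by bracketing those of its monomials that begin with any one chosen letter. Apply $h$ to that letter and sum over the choices.) In particular $\omega_r^2=r\omega_r$.
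\item[(2.2b)] (Shirshov--Witt) A graded subalgebra $I$ of $L(E)$ is freely generated by a basis of any graded complement to $[I,I]$ in $I$.
\item[(2.2c)] (Lazard elimination) We have $L(U\oplus W)=L(U)\oplus L(W')$, where $W'=W\oplus[W,U]\oplus[W,U,U]\oplus\cdots$. The summand of $W'$ with $i$ copies of $U$ is naturally isomorphic to $W\otimes U^{\otimes i}$.
\item[(2.2d)] Let $R=\bigoplus R^k$ be the restricted Lie algebra generated by $E$ in the tensor algebra. It has a basis consisting of the $v^{p^i}$, where $i\geq0$ and $v$ runs through a homogeneous basis of $L(E)$. The $p$th powers of any basis of $R^k$ form a basis of $R^{pk}$ modulo $L^{pk}(E)$. Both $[R,R]$ and $\mathfrak{gl}(E)R$ lie in $L(E)$.
\end{itemize}

\medskip
{\bf 2.3 } \ For a $p$-regular partition $\lambda$ of $r$ put
$$b_\lambda=\dim D^\lambda\omega_r.$$

\begin{lemma}\label{rank}
\begin{itemize}
\item[(i)] There is an idempotent $\epsilon\in\mathbb F_pS_r\,\omega_r$ with $\dim D^\lambda\epsilon=b_\lambda$ for all $\lambda$. Hence, for every $n$, $L^r(E)$ contains a direct summand of $E^{\otimes r}$ isomorphic to $\bigoplus b_\lambda T(\lambda)$. If $p\nmid r$, this summand is $L^r(E)$.
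\item[(ii)] The projective cover of $D^\lambda$ has multiplicity $b_\lambda$ in $\Lie(r)$. If $n\geq r$, then $b_\lambda$ is the largest $b$ such that $bT(\lambda)$ embeds in $L^r(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Modulo the radical, the left ideal $\mathbb F_pS_r\,\omega_r$ is generated by an idempotent, the image of $z\omega_r$ say. Since $\mathbb F_pS_r$ is finite, some power $\epsilon$ of $z\omega_r$ is idempotent, and it has the required ranks. Now apply (2.1a) to $E^{\otimes r}\epsilon$. If $p\nmid r$, take $\epsilon=\omega_r/r$.

(ii) A projective submodule of $\Lie(r)$ is injective, so it equals $KS_r\epsilon'$ for an idempotent $\epsilon'\in KS_r\omega_r$. Clearly $\dim D^\lambda\epsilon'\leq b_\lambda$. Similarly, by (2.1b), an injective submodule of $L^r(E)$ has the form $E^{\otimes r}\epsilon'$ with $\epsilon'$ idempotent, and $\epsilon'\in KS_r\omega_r$ because $E^{\otimes r}$ is projective. By (i), the bounds are attained.
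\end{proof}

For any module $V$ over a field of characteristic $p$ we define $L^r_{\max}(V)=V^{\otimes r}\epsilon$, with $\epsilon$ as in (i). Note that $\Lie^{\max}(r)\cong KS_r\epsilon$.

\section{Lie powers of the natural module for $n\geq r$}

In this section we find the partitions with $b_\lambda=0$. The first lemma goes back to Klyachko~\cite{K}, whose method was carried over to characteristic $p$ in~\cite{BJ}. We include a short proof.

\begin{lemma}\label{eigen}
Let $r\geq2$, $r\neq6$ and $p\nmid r$. If $S_r$ acts faithfully on $D^\lambda$ then $b_\lambda>0$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. By \eqref{DEformula}, $b_\lambda$ is the multiplicity of a primitive $r$th root of unity as an eigenvalue of $\sigma$ on $D=D^\lambda$. Put $g_d=\sigma^{r/d}$. We show by induction that $g_d$ has an eigenvalue of order $d$ for every squarefree divisor $d>1$ of $r$. The largest such $d$ then gives the lemma.

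For $d$ prime the claim follows from faithfulness. Otherwise write $d=qm$, where $q$ is the least prime factor of $d$, so that $m>1$ is odd. Let $W\neq0$ be the sum of the eigenspaces of $g_m$ for eigenvalues of order $m$. If the claim fails for $d$, then $g_q$ acts trivially on $W$.

Write $g_m$ as a product of disjoint $m$-cycles $z_1,\ldots,z_t$, and consider the tuples $(\xi_1,\ldots,\xi_t)$ of their simultaneous eigenvalues on $D$. The set of tuples is closed under permuting the entries, and under raising any one entry to a power prime to $m$. A tuple belongs to $W$ exactly when $\xi_1\cdots\xi_t$ has order $m$.

The element $g_q$ permutes the $z_i$ without fixed points. So there are $i\neq j$ such that $\xi_i=\xi_j$ in every tuple belonging to $W$. By symmetry, all these tuples are constant. Take one of them, $(\xi,\ldots,\xi)$; here $\xi$ has order $m$. We obtain a contradiction if there are units $u_1,\ldots,u_t$ modulo $m$, not all equal, whose sum is a unit, since $(\xi^{u_1},\ldots,\xi^{u_t})$ then belongs to $W$.

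If $t\geq3$, choose $u_i=\pm1$ with sum $1$ or $2$. If $t=2$, then $m\neq3$, so $m$ has a prime factor $\ell\geq5$. In this case take $u_1=1$, $u_2\equiv2\pmod\ell$ and $u_2\equiv1\pmod{m/\ell}$.
\end{proof}

For degrees divisible by $p$ we use products of two Lie powers, as in~\cite[Section 5]{EJ}. Part (i) of the next lemma is a variant of a result of St\"ohr and Vaughan-Lee~\cite{SVL}.

\begin{lemma}\label{product}
Let $r=a+b$ with $1\leq a<b$.
\begin{itemize}
\item[(i)] Let $X\subseteq L^a(E)$ and $Y\subseteq L^b(E)$ be submodules, and suppose that $Y$ meets the subalgebra generated by $X$ trivially. Then $X\otimes Y$ embeds in $L^r(E)$.
\item[(ii)] Suppose that $a\nmid b$, and that the restriction of $D^\lambda$ to $S_a\times S_b$ has a composition factor $D^\mu\boxtimes D^\nu$ with $b_\mu,b_\nu>0$. Then $b_\lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (2.2b), a basis of $X\oplus Y$ freely generates a subalgebra, which gives (i). For (ii), take $n\geq r$. By (i) and Lemma \ref{rank}, the module $T(\mu)\otimes T(\nu)\cong E^{\otimes r}(\epsilon_\mu\otimes\epsilon_\nu)$ embeds in $L^r(E)$. It has $T(\lambda)$ as a summand because $D^\lambda(\epsilon_\mu\otimes\epsilon_\nu)\neq0$.
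\end{proof}

\begin{lemma}\label{cycles}
Let $r\geq7$ and let $D$ be a simple $KS_r$-module. Suppose that $D(g-1)(h-1)=0$ for all disjoint $3$-cycles $g$ and $h$. Then $D$ is a composition factor of $M$ or of $M\otimes\sgn$.
\end{lemma}

\begin{proof}
We may assume that $A_r$ acts non-trivially, so that it fixes no non-zero vector. Choose $0\neq v\in D((1\,2\,3)-1)$. By hypothesis $v$ is fixed by the alternating group on $\{4,\ldots,r\}$. So for distinct $i,j,k$ we may define $v(i,j,k)=vg$, where $g\in A_r$ is any element sending $1,2,3$ to $i,j,k$.

Since $v$ is not fixed by $A_r$, it is moved by one of $(1\,4\,5)$, $(2\,4\,5)$ and $(3\,4\,5)$. By symmetry we may assume that
$$u=v(1,2,4)-v(1,2,3)\neq0.$$
Now $u=v((3\,4\,s)-1)$ for every $s\geq5$. Hence $u$ is fixed by $(1\,2\,s')$ for every $s'\geq5$, and so by the alternating group on the complement of $\{3,4\}$.

It follows that $u(k,l)=v(i,j,k)-v(i,j,l)$ does not depend on $i$ and $j$. Therefore $u(k,l)+u(l,l')=u(k,l')$, and $m_k-m_l\mapsto u(k,l)$ defines a non-zero $KA_r$-homomorphism $M_0\to D$. So $D$ is a quotient of the module induced from $M_0$, whose composition factors are those of $M_0$ and $M_0\otimes\sgn$.
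\end{proof}

\begin{lemma}\label{natural}
Let $p\mid r$.
\begin{itemize}
\item[(i)] If $r\geq3$, then $M\omega_r=M_0\omega_r$ is one-dimensional. It equals $K\mathbf s$ if and only if $r=p^m$.
\item[(ii)] If $p$ is odd and $r\geq4$, then $(M\otimes\sgn)\omega_r=(M_0\otimes\sgn)\omega_r$ is one-dimensional. It equals $K\mathbf s$ if and only if $r=2p^m$.
\end{itemize}
Thus $\omega_r$ annihilates $D^{(r-1,1)}$, respectively $D^{(r-1,1)}\otimes\sgn$, in exactly these degrees.
\end{lemma}

\begin{proof}
Identify $m_i$ with the word $x^{i-1}yx^{r-i}$, and also with the polynomial $t^{i-1}$. Then $\mathbf s=(1-t^r)/(1-t)$.

(i) We have $m_1\omega_r=-m_2\omega_r=(1-t)^{r-1}$, and $m_i\omega_r=0$ for $i\geq3$. The equation $(1-t)^r=1-t^r$ holds if and only if $r$ is a power of $p$.

(ii) Twisting by the sign replaces $1-c_k$ by $1+(-1)^kc_k$. The vectors $m_1,m_2,m_3$ are now sent to $f,f,-2f$, and the other $m_i$ to zero, where $f=\prod_{k=2}^r(1+(-1)^kt)$. If $r$ is odd then $f$ is a polynomial in $t^2$, so it is not a multiple of $\mathbf s$. If $r$ is even then $(1-t)f=(1-t^2)^{r/2}$, and this equals $1-t^r$ if and only if $r/2$ is a power of $p$.
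\end{proof}

By Lemma \ref{rank}, Theorem B may be stated as follows.

\begin{thmB}
Let $r\geq3$ and let $\lambda$ be a $p$-regular partition of $r$. Then $b_\lambda=0$ if and only if $\lambda$ is exceptional.
\end{thmB}

\begin{proof}
The element $(1-c_2)(1-c_3)$ annihilates the trivial and sign modules, so we may assume that $\dim D^\lambda>1$. If $\lambda$ is a $p$-core then, by (2.1d) and Lemma \ref{rank}, $b_\lambda$ equals the multiplicity in characteristic zero, and Klyachko's theorem gives the result. So we also assume that $\lambda$ is not a $p$-core.

\medskip
\emph{Case 1: $p\nmid r$.} Under our assumptions $D^\lambda$ is faithful, so Lemma \ref{eigen} applies unless $r=6$. If $r=6$, then $p=5$ and the Brauer character of $D^\lambda$ is $\chi^{(4,2)}-1$ or $\chi^{(2,2,1,1)}-\sgn$. In both cases $b_\lambda>0$, by \eqref{DEformula} and Klyachko's theorem.

\medskip
\emph{Case 2: $p\mid r$ and $r\geq7$.} Choose $a$ prime to $r$ with $1<a<r/2$, taking $a=2$ if $r$ is odd. Put $b=r-a$. Then $b$ is odd, $a$ is odd or equal to $2$, $a\nmid b$ and $p\nmid ab$. Let $N_b=A_b$, and let $N_a$ be $S_2$ if $a=2$ and $A_a$ otherwise. These groups are generated by their cycles of lengths $b$ and $a$ respectively.

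Suppose that $b_\lambda=0$. By Lemmas \ref{eigen} and \ref{product}, one of $N_a$ and $N_b$ acts trivially on each composition factor of the restriction of $D^\lambda$ to $S_a\times S_b$. An $a$-cycle $g\in N_a$ and a $b$-cycle $h\in N_b$ generate a group of order prime to $p$. Hence $(g-1)(h-1)$, which annihilates each composition factor, annihilates $D^\lambda$. Since such cycles generate $N_a$ and $N_b$, the same holds for all $g\in N_a$ and $h\in N_b$.

By conjugation, $(g-1)(h-1)$ annihilates $D^\lambda$ for all disjoint $3$-cycles $g$ and $h$. (If $a=2$, write $g$ as a product of two transpositions.) By Lemma \ref{cycles}, $D^\lambda$ is $D^{(r-1,1)}$ or $D^{(r-1,1)}\otimes\sgn$. Lemma \ref{natural} decides both of these modules, and gives (E3) and (E4).

\medskip
\emph{Case 3: $p\mid r$ and $r\leq6$.} After using Lemma \ref{natural}, only two cases remain: $\lambda=(4,2)$ with $p=2$, and $\lambda=(4,1,1)$ with $p=3$.

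Let $p=2$ and $n=2$. Then $L^6(E)$ has dimension $9$, and it has the $8$-dimensional summand $T(5,1)$ by Lemma \ref{natural}. So the $4$-dimensional module $T(4,2)$ is not a summand, and $b_{(4,2)}=0$.

Let $p=3$ and $n=6$. The simple module $T(3,1)$ lies in $L^4(E)$. It meets $[L^2(E),L^2(E)]$ trivially, since the latter has no vector of weight $(3,1)$. By Lemma \ref{product}, the tilting module $T(1,1)\otimes T(3,1)$ embeds in $L^6(E)$. Its Weyl factors are labelled by $(4,2)$, $(4,1,1)$, $(3,2,1)$ and $(3,1^3)$. As $(4,2)$ is a $3$-core, $T(4,1,1)$ is a summand, and so $b_{(4,1,1)}>0$.
\end{proof}

\section{Lie powers of degree divisible by $p$}

Throughout this section $p$ is odd and divides $r$, and $n$ may be smaller than $r$. We show that most exceptional partitions still fail to occur.

\begin{lemma}\label{hook}
If $n\geq3$ then $T(p-1,1)\nmid L^p(E)$.
\end{lemma}

\begin{proof}
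By Lemma \ref{natural}, the $(p-1,1)$-weight space of $L^p(E)$ is spanned by a symmetric tensor. The submodule it generates consists of symmetric tensors, so its weight spaces have dimension at most one. But the $(p-2,1,1)$-weight space of $\Delta(p-1,1)$ has dimension two. Now apply (2.1d).
\end{proof}

\begin{proposition}\label{levi}
Let $n\geq p$. Suppose that $\lambda=\kappa(r)$, or that $r=2p^m$ and $\lambda=(\kappa(r-1),1)$. Then $T(\lambda)\nmid L^r(E)$.
\end{proposition}

\begin{proof}
Write $E=E'\oplus Ky$, where $y$ is the last basis vector, and put $G'=\GL(E')$. For a polynomial $G$-module $X$, let $X_j$ be the sum of the weight spaces with last entry $j$. This is a $G'$-module. Put $V=E^{\otimes r}$, $L=L^r(E)$ and $T=V\epsilon_\lambda$.

Since $\dim E'\geq p-1$, there is a tilting module $T'$ for $G'$ labelled by $\kappa(r-1)$. For a $G'$-module $Z$, let $\Psi(Z)$ be the quotient of ${\rm Hom}_{G'}(T',Z)$ by the subspace of maps that are not split injections. Then $\Psi$ is an additive functor, and $\dim\Psi(Z)$ is the multiplicity of $T'$ as a summand of $Z$. By (2.1a), $\Psi(E'^{\otimes(r-1)})$ is the sign module for $S_{r-1}$.

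Decompose $V_1$ and $V_2$ according to the positions of $y$. The group $S_r$ permutes the summands transitively, so
$$\Psi(V_1)\cong M\otimes\sgn,\qquad\Psi(E'\otimes V_2)\cong\Lambda^2M\otimes\sgn.$$
Here the second module is induced from the sign module for $S_{r-2}$ and the trivial module for $S_2$. By (2.2c), $\omega_r$ maps $y\otimes E'^{\otimes(r-1)}$ isomorphically onto $L_1$. Thus $\Psi(L_1)$ is one-dimensional, and its image in $\Psi(V_1)$ is $(M\otimes\sgn)\omega_r$.

Let $\lambda=\kappa(r)$. The space $\Psi(T_1)=(M\otimes\sgn)\epsilon_\lambda$ has dimension two, because $M$ has two trivial composition factors. So $T\nmid L$.

Now let $r=2p^m$ and $\lambda=(\kappa(r-1),1)$. Let $x_1,\ldots,x_{n-1}$ be a basis of $E'$, and let $h_i\in\mathfrak{gl}(E)$ send $x_i$ to $y$ and the other basis vectors to zero. The map
$$\partial_X:X_1\to E'\otimes X_2,\qquad u\mapsto\sum_i x_i\otimes h_iu,$$
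is a $G'$-homomorphism, natural in $X$. It suffices to show that $\Psi(\partial_T)\neq0$ and $\Psi(\partial_L)=0$.

The component of $\partial_V$ from $E'^{\otimes(r-1)}\otimes y$ to $E'\otimes(E'^{\otimes(r-2)}\otimes y\otimes y)$ is an isomorphism. So $\Psi(\partial_V)$ is a non-zero $KS_r$-homomorphism. The $S_{r-1}$-fixed vectors in $\Lambda^2M$ form a one-dimensional space. Hence $\Psi(\partial_V)$ is a multiple of $v\mapsto v\wedge\mathbf s$, and its kernel is $K\mathbf s$. Its image therefore has $D^\lambda$ as a composition factor, and so $\Psi(\partial_T)\neq0$.

By Lemma \ref{natural}(ii), $\Psi(L_1)$ maps into $K\mathbf s$. So the composite
$$\Psi(L_1)\xrightarrow{\Psi(\partial_L)}\Psi(E'\otimes L_2)\longrightarrow\Psi(E'\otimes V_2)$$
is zero. Apply (2.2a) with $h$ the projection onto $Ky$, which acts on $L_2$ as multiplication by $2$. This shows that $L_2$ is a $G'$-summand of $V_2$. Hence the second arrow is injective, and $\Psi(\partial_L)=0$.
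\end{proof}

The partition $\kappa(r)$ has $p-1$ parts, so we must still consider $n=p-1$. Here we restrict to a regular nilpotent element. The next two results are infinitesimal analogues of results for groups of order $p$, on symmetric powers by Almkvist and Fossum~\cite{AF} and on Lie powers by Bryant, Kov\'acs and St\"ohr~\cite{BKS}.

Let $\Gamma=K[e]/(e^p)$, with $e$ acting on tensor products as a derivation. For $1\leq i\leq p$, let $J_i$ be the indecomposable $\Gamma$-module with basis $w,ew,\ldots,e^{i-1}w$. Free $\Gamma$-modules are injective, and the tensor product of a free module with any module is free. If two terms of a short exact sequence are free, then so is the third. Let $Q_i=\bigoplus_dQ_i^d$ be the quotient of the symmetric algebra $S(J_i)$ by the ideal $(w^p)$.

\begin{lemma}\label{sym}
If $d+i>p$ then $Q_i^d$ is a free $\Gamma$-module.
\end{lemma}

\begin{proof}
For $i\geq2$, multiplication by $e^{i-1}w$ gives an exact sequence
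$$0\to Q_i^{d-1}\to Q_i^d\to Q_{i-1}^d\to0.$$
If $1\leq d<p$ then $Q_p^d$ is a summand of $J_p^{\otimes d}$, so it is free. Downward induction on $i$ now proves the lemma for $d<p$. If $d\geq p$ then $Q_1^d=0$, and the remaining cases follow by induction on $d+i$.
\end{proof}

Let $n=p-1$ and let $x_1,\ldots,x_{p-1}$ be the standard basis of $E$. Let $e\in\mathfrak{gl}(E)$ be given by $ex_i=x_{i+1}$ for $i<p-1$ and $ex_{p-1}=0$. Then $E\cong J_{p-1}$.

\begin{proposition}\label{free}
Let $n=p-1$. For every $k\geq3$ there is a free $\Gamma$-module $F^k$ with $L^k(E)\subseteq F^k\subseteq R^k$. If $p=3$, we may take $F^9=L^9(E)\oplus Kx_1^9$.
\end{proposition}

\begin{proof}
Tensoring the sequence $0\to J_1\to J_p\to J_{p-1}\to0$ with $E$ shows that $E^{\otimes2}$ is the sum of $J_1$ and a free module. So, up to free summands, $E^{\otimes k}$ is $J_1$ for $k$ even and $J_{p-1}$ for $k$ odd. By Lemma \ref{sym}, $S^2(E)$ is free. Hence $L^2(E)$ is the sum of a free module and a line $Kc$ with $ec=0$.

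Put $F^1=E$ and $\mathcal B_1=\{x_1\}$. Put $F^2=L^2(E)$, and let $\mathcal B_2$ be a $\Gamma$-basis of the free summand just found. For $k\geq3$ define recursively
$$F^k=L^k(E)\oplus\langle w^p:w\in\mathcal B_{k/p}\rangle,$$
where the last term is zero if $p\nmid k$. By (2.2d) the sum is direct and is a $\Gamma$-module. We show by induction that $F^k$ is free, and we then let $\mathcal B_k$ be any $\Gamma$-basis of it. In what follows all degrees greater than $k$ are ignored.

By (2.2d), $F=\bigoplus F^i$ is a Lie subalgebra of the tensor algebra. Filter the tensor algebra by length, so that the $s$th term is spanned by the products of at most $s$ elements of $F$. The associated graded algebra is commutative. For $w\in\mathcal B=\bigcup_{i<k}\mathcal B_i$ the element $w^p$ has length one. So the associated graded algebra is a quotient, as a $\Gamma$-module, of
$$Q=S(F)/(w^p:w\in\mathcal B).$$
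The Hilbert series of $Q$ is
$$\prod_i(1-t^i)^{-\dim F^i}\prod_{w\in\mathcal B}(1-t^{p\deg w})=\prod_i(1-t^i)^{-\dim L^i(E)}=\frac1{1-nt}.$$
Thus the associated graded algebra is equal to $Q$.

In degree $k$, the part of $Q$ of length one is $F^k$. By induction, the remaining part is the degree $k$ component of
$$Q_{p-1}\otimes K[c]\otimes\bigotimes_{w\in\mathcal B,\ w\neq x_1}Q_p.$$
By Lemma \ref{sym}, this component is a direct sum of free modules, each homogeneous for length, and one further module $N$. Here $N=Kc^{k/2}$ if $k$ is even, and $N=Ec^{(k-1)/2}$ if $k$ is odd.

The same formulae define a submodule $N$ of $E^{\otimes k}$. It follows that $F^k\cap N=0$ and that $E^{\otimes k}/(F^k\oplus N)$ has a filtration with free sections. So $E^{\otimes k}$ is the direct sum of $F^k$, $N$ and a free module. But $N$ already accounts for the non-free summand of $E^{\otimes k}$. By the Krull--Schmidt theorem, $F^k$ is free.

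If $p=3$, then $F^3$ has rank one and $x_1^3\notin eF^3$. So we may take $\mathcal B_3=\{x_1^3\}$, which gives the last statement.
\end{proof}

\begin{corollary}\label{sign}
Let $n=p-1$ and suppose that $T(\kappa(r))\mid L^r(E)$. Then $p=3$, $r$ is odd and $r\neq9$.
\end{corollary}

\begin{proof}
Write $r=a(p-1)+j$ with $0\leq j\leq p-2$. Since $p\mid r$, we have $a\equiv j\pmod p$. The module $T=T(\kappa(r))$ is $\Lambda^j(E)\otimes\det^a$, and its dimension $\binom{p-1}j$ is prime to $p$. Let $\beta:L^r(E)\to T$ be a split surjection. If $\beta$ extends to a $\Gamma$-homomorphism on $F^r$, then $T$ is a summand of a free $\Gamma$-module, which is impossible.

By (2.2d), $R^r=L^r(E)\oplus Z$, where $Z$ is spanned by weight vectors whose weights are divisible by $p$. So $eZ$ lies in a sum of weight spaces of $L^r(E)$ whose weights have exactly two entries prime to $p$. The number of entries prime to $p$ in a weight of $T$ is $0$ if $j=0$, and is $p-1$ otherwise. Hence $\beta(eZ)=0$ unless $p=3$ and $j=1$. But if $\beta(eZ)=0$, then $\beta$ extends to a $\Gamma$-homomorphism on $R^r$ that vanishes on $Z$. So $p=3$ and $r$ is odd.

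Finally, suppose that $r=9$. The vector $e(x_1^9)$ has weight $(8,1)$, which is not a weight of $T=T(5,4)$. So $\beta$ extends to $F^9$ by $\beta(x_1^9)=0$, a contradiction.
\end{proof}

\section{Lie powers of the natural module for $\GL(2,K)$ in characteristic $3$}

Let $p=3$ and $n=2$, and let $x,y$ be the standard basis of $E$. Between homogeneous polynomial modules of the same degree, the homomorphisms for $G$ and for $H=\SL(2,K)$ coincide. So we work with $H$. For $r$ odd, the restriction of $T(\kappa(r))$ to $H$ is $E$.

\begin{lemma}\label{delta}
For $k\geq1$ there is a $G$-homomorphism $\delta:E^{\otimes3k}\to(E^{\otimes k})^{\otimes3}$ whose composite $\bar\delta$ with the map onto $S^3(E^{\otimes k})$ has the following properties.
\begin{itemize}
\item[(i)] $\bar\delta$ vanishes on $L^{3k}(E)$.
\item[(ii)] For $u_1,u_2,u_3\in L^k(E)$, the image $\bar\delta(u_1\otimes u_2\otimes u_3)$ is the product of the $u_i$ in $S^3(E^{\otimes k})$.
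\end{itemize}
\end{lemma}

\begin{proof}
For a word $v$ and a set $I$ of positions, let $v_I$ be the corresponding subword. Define
$$\delta(v)=\sum v_{I_1}\otimes v_{I_2}\otimes v_{I_3},$$
where the sum is over the partitions of $\{1,\ldots,3k\}$ into three $k$-sets with $\min I_1<\min I_2<\min I_3$.

It is enough to prove (i) and (ii) over $\mathbb Z$. There the symmetrization map from the third symmetric power to the third tensor power is injective. Its composite with $\bar\delta$ is the component of degree $(k,k,k)$ of the iterated coproduct of the tensor algebra. Lie elements are primitive, so this component vanishes on $L^{3k}$, and it sends $u_1\otimes u_2\otimes u_3$ to $\sum_{\tau\in S_3}u_{\tau1}\otimes u_{\tau2}\otimes u_{\tau3}$. Both statements follow.
\end{proof}

\begin{proposition}\label{three}
Let $p=3$ and $n=2$, and let $r=3k$ with $k\geq5$ odd. Then $T(\kappa(r))\mid L^r(E)$.
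\end{proposition}

\begin{proof}
Let $\mathfrak s=\mathfrak{sl}_2\cong S^2(E)$ and put $X=\mathfrak s\otimes E$. By \eqref{tensor} with $r=3$, the module $X$ is the indecomposable tilting module of highest weight $3$ for $H$. The partition $(\frac{k+3}2,\frac{k-3}2)$ is not exceptional. So, by Theorem B and Lemma \ref{rank}, we may identify $X$ with a direct summand of $E^{\otimes k}$ contained in $L^k(E)$. The action map $s\otimes v\mapsto sv$ from $X$ to $E$ then extends to an $H$-homomorphism $\gamma:E^{\otimes k}\to E$.

Let $\pi:E^{\otimes3}\to S^2(E)\otimes E$ be the natural map, and let $N$ be the kernel of the multiplication $S^2(E)\otimes E\to S^3(E)$. Then $N\cong E$. Define maps from $E^{\otimes r}=(E^{\otimes k})^{\otimes3}$ to $S^2(E)\otimes E$ by
$$\Theta_0=\pi\circ\gamma^{\otimes3},\qquad\Theta=\Theta_0\circ\delta.$$
By Lemma \ref{delta},
\begin{equation}\label{theta}
\Theta(L^r(E))\subseteq N\quad\text{and}\quad(\Theta-\Theta_0)(X^{\otimes3})\subseteq N.
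\end{equation}
We shall find a copy of $E$ in $L^r(E)$ on which $\Theta$ is non-zero.

Take the basis $s_1,s_2,s_3$ of $\mathfrak s$ given by
$$s_1x=x,\ s_1y=-y;\qquad s_2x=y,\ s_2y=0;\qquad s_3x=0,\ s_3y=x.$$
Since $\Lambda^3\mathfrak s$ is trivial, the formula
$$\psi(v_1\otimes v_2\otimes v_3)=\sum_{\tau\in S_3}\sgn(\tau)\,[s_{\tau1}\otimes v_1,\ s_{\tau2}\otimes v_2,\ s_{\tau3}\otimes v_3]$$
defines an $H$-homomorphism $\psi:E^{\otimes3}\to L^r(E)\cap X^{\otimes3}$. By the Jacobi identity, $\psi(x\otimes x\otimes x)=0$. Hence $u=\psi(x\otimes x\otimes y)$ is fixed by the upper unitriangular subgroup. It has weight $1$, so the submodule $Hu$ that it generates is a quotient of the Weyl module $E$.

Since $s_3x=0$, only two terms contribute to $\gamma^{\otimes3}(u)$, and they give $[x,y,x]-[y,x,x]=2[x,y,x]$. Therefore
$$\Theta_0(u)=2(xy\otimes x-x^2\otimes y)\neq0,$$
and in particular $Hu\cong E$.

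Suppose that $(\Theta-\Theta_0)(u)\neq0$. By \eqref{theta}, $Hu$ is then a summand of $X^{\otimes3}$. But $\mathfrak s\cong J_3$ as a $\Gamma$-module, so $X^{\otimes3}$ is free over $\Gamma$ and has no two-dimensional summand. Thus $\Theta(u)=\Theta_0(u)\neq0$. It follows that $\Theta:L^r(E)\to N$ restricts to an isomorphism on $Hu$, and so $E\mid L^r(E)$.
\end{proof}

We can now prove the main result.

\begin{thmA}
Let $r\geq3$ and let $\lambda$ be a $p$-regular partition of $r$ with at most $n$ parts. Then $T(\lambda)\mid L^r(E)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $\lambda$ is not exceptional.
\item[(ii)] $n=2$, $r=p$ and $\lambda=(p-1,1)$.
\item[(iii)] $n=2$, $p=3$, $r\equiv3\pmod 6$, $r\geq15$ and $\lambda=(\frac{r+1}2,\frac{r-1}2)$.
\end{itemize}
\end{thmA}

\begin{proof}
In case (i), $T(\lambda)$ occurs by Theorem B and Lemma \ref{rank}. It occurs in case (ii) by~\cite[Theorem B]{EJ}, and in case (iii) by Proposition \ref{three}.

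Conversely, suppose that $\lambda$ is exceptional and $T(\lambda)\mid L^r(E)$. By Theorem B and Lemma \ref{rank}(i), $p$ divides $r$. We take the five types in turn.

Type (E1) is impossible, since $(r)$ is not a weight of $L^r(E)$. For type (E2), Proposition \ref{levi} gives $n=p-1$. Corollary \ref{sign} then gives (ii) if $r=3$, and (iii) otherwise. For type (E3), truncation to $n=2$ and~\cite[Theorem B]{EJ} give $r=p$, and Lemma \ref{hook} gives $n=2$. A partition of type (E4) has $p$ parts, so it is excluded by Proposition \ref{levi}. For type (E5) we must have $p=2$ and $\lambda=(4,2)$. This was excluded for $n=2$ in the proof of Theorem B, and hence it is excluded for all $n$ by (2.1c).
\end{proof}

\section{Lie powers of large degree}

Let $I(E)=\bigoplus I^k(E)$ be the subalgebra of $L(E)$ generated by the $L^k(E)$ with $k\geq2$ and $p\nmid k$. We first show that $I(E)$ is very large, and then that it consists mostly of summands of tensor powers. Subalgebras whose generators are summands of tensor powers were used by Bryant and Schocker~\cite{BS}, and Lemma \ref{generators} below is close to results of Li, Lei and Wu~\cite{LLW}. The new point is the following estimate, which holds in all degrees.

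\begin{lemma}\label{estimate}
Let $n\geq2$ and put $\rho=21/20$. For all $k\geq2$,
$$\dim L^k(E)/I^k(E)\leq50(n/\rho)^k.$$
Moreover there is an absolute constant $\eta<1$ such that the degree $k$ component of $I(E)/[I(E),I(E)]$ has dimension at most $(\eta n)^k$ for all $k$.
\end{lemma}

\begin{proof}
By (2.2b), the derived algebra $L'=\bigoplus_{k\geq2}L^k(E)$ is free on a graded subspace $Y$. Let $y(t)$ be the Hilbert series of $Y$. The Poincar\'e--Birkhoff--Witt theorem gives $(1-nt)^{-1}=(1-t)^{-n}(1-y(t))^{-1}$, so
$$y(t)=1-(1-nt)(1-t)^{-n}.$$
Write $Y=Y_0\oplus Y_1$, where $Y_0$ is the part in degrees divisible by $p$ and $Y_1$ is the part in the other degrees. Write $y=y_0+y_1$ accordingly.

By (2.2c), $L'=L(Y_0)\oplus L(W)$, where $W$ has Hilbert series
$$w(t)=y_1(t)/(1-y_0(t)).$$
All degrees in $W$ are prime to $p$, and all degrees in $L(Y_0)$ are divisible by $p$. Hence $L(W)=I(E)$.

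Put $t_0=\rho/n$. Since $(1-\rho/n)^n$ increases with $n$,
$$y(t_0)=1+(\rho-1)(1-\rho/n)^{-n}\leq1+\tfrac{80}{361}<1.23.$$
The components of $Y$ of degrees $2$ and $3$ have dimensions $\binom n2\geq n^2/4$ and $(n^3-n)/3\geq n^3/4$. At least one of them lies in $Y_1$, so $y_1(t_0)\geq1/4$ and $y_0(t_0)<0.98$. Thus
$$(1-y_0(t_0))^{-1}<50\quad\text{and}\quad w(t_0)<62.$$
The Hilbert series of $L(Y_0)$ is bounded coefficientwise by $(1-y_0(t))^{-1}$, which proves the first statement. The degree $k\geq2$ component of $W$ has dimension at most $62(n/\rho)^k$, and also at most $\dim L^k(E)\leq n^k/2$. So we may take
$$\eta=\sup_{k\geq2}\ \min\{1/2,\ 62\rho^{-k}\}^{1/k}<1.\qedhere$$
\end{proof}

\begin{lemma}\label{generators}
Let $n\geq r$. For $2\leq k\leq r$ there is a complement $W_k$ to $[I(E),I(E)]\cap I^k(E)$ in $I^k(E)$ that is a direct summand of $E^{\otimes k}$. Moreover there is a finite family $\mathcal U$ of homogeneous submodules of $I(E)$, each isomorphic to a tensor product of modules $W_k$, such that in degrees at most $r$
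\begin{equation}\label{hall}
I(E)=\bigoplus_{U\in\mathcal U}L(U).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $W_2,\ldots,W_{k-1}$ have been chosen. By (2.2b) their sum freely generates a subalgebra, whose component of degree $k$ is $[I(E),I(E)]\cap I^k(E)$. Apply (2.2c) to this subalgebra repeatedly, each time eliminating a generating module of least degree. After finitely many steps all the remaining generators have degree greater than $k$. So $[I(E),I(E)]\cap I^k(E)$ is a direct sum of modules $L^d(U)$, where $U$ is a tensor product of earlier modules $W_i$ and $d\deg U=k$.

If $p\mid k$, take $W_k=0$; this is a complement by the definition of $I(E)$. If $p\nmid k$, then $p\nmid d$, so each $L^d(U)$ is a summand of $U^{\otimes d}$ and is injective by (2.1b). Hence $[I(E),I(E)]\cap I^k(E)$ has a complement $W_k$ in $I^k(E)=L^k(E)$, which is itself a summand of $E^{\otimes k}$.

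The same elimination, applied to $W_2\oplus\cdots\oplus W_r$, gives \eqref{hall}.
\end{proof}

\begin{thmC}
There are absolute constants $C>0$ and $0<\theta<1$ such that, in every prime characteristic, for all $r$ and all finite-dimensional $V$ with $\dim V\geq2$,
$$\dim L^r_{\max}(V)\geq(1-C\theta^r)\dim L^r(V).$$
Moreover, $\dim\Lie^{\max}(r)\geq(1-C\theta^r)\dim\Lie(r)$.
\end{thmC}

\begin{proof}
The idempotent $\epsilon$ of Lemma \ref{rank} is defined over $\mathbb F_p$, so these dimensions depend only on $p$, $r$ and $n=\dim V$. We may therefore take $V=E$, and we may assume that $r\geq2$.

Apply Lemma \ref{generators} to $\GL(n+r,K)$. The sum of the modules $U\in\mathcal U$ of degree $r$ is an injective submodule of the $r$th Lie power, and so is a direct summand of the $r$th tensor power. By Lemma \ref{rank}(ii), it contains each $T(\lambda)$ at most $b_\lambda$ times.

Now truncate everything to $\GL(n,K)$, keeping the same notation. Then
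$$\sum_{\deg U=r}\dim U\leq\dim L^r_{\max}(E).$$
By Lemma \ref{estimate}, $\dim W_k\leq(\eta n)^k$ for all $k$. Hence $\dim U\leq(\eta n)^j$ for each $U\in\mathcal U$ of degree $j$. The dimensions of the $U$ of degree $j$ add up to at most $n^j$. So for each proper divisor $j$ of $r$,
$$\sum_{\deg U=j}\dim L^{r/j}(U)\leq\sum_{\deg U=j}(\dim U)^{r/j}\leq n^j(\eta n)^{r-j}\leq\eta^{r/2}n^r.$$
Together with \eqref{hall} and Lemma \ref{estimate}, this gives
$$\dim L^r(E)-\dim L^r_{\max}(E)\leq(50\rho^{-r}+r\eta^{r/2})\,n^r.$$
Witt's formula gives $\dim L^r(E)\geq n^r/(2r)$. The first statement now follows for any $\theta$ with $\max\{\rho^{-1},\eta^{1/2}\}<\theta<1$ and a suitable $C$.

Finally, fix $r$ and let $n\to\infty$. The words with a repeated letter span a subspace of $E^{\otimes r}$ of dimension $O(n^{r-1})$. Hence
$$\frac{\dim L^r_{\max}(E)}{n^r}\to\frac{\dim\Lie^{\max}(r)}{r!}\quad\text{and}\quad\frac{\dim L^r(E)}{n^r}\to\frac{\dim\Lie(r)}{r!}.$$
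Since $C$ and $\theta$ do not depend on $n$, the second statement follows from the first.
\end{proof}

\end{document}
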